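\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\innp}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\tp}{^\intercal}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}

\title{Optimal Constants in the Convergence Rate of\\
SGD without Replacement and its Modified Equation}
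\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perko models stochastic gradient descent without replacement (SGDo) by a Young
differential equation driven by an epoched Brownian motion. For strongly convex
objectives and learning rates of order $t^{-\beta}$, he proves the almost sure rate
$t^{-\beta}\sqrt{\log t}$ with the constant $4.7L/\lambda+1.2$. In this article we
show that the optimal constant is $1/\sqrt2+\sqrt{(1-\beta)/6}$. In particular, the
condition number plays no role. We also remove the Lipschitz and H\"older
assumptions on the objective and include $\beta=1$. For drivers that come from a
shuffling scheme we compute the optimal constant $\gamma(\beta)$, whose formula
changes at $\beta=2/3$. Finally, we prove that $\gamma(\beta)$ is the exact
worst-case constant for SGDo itself, among all shuffling schemes that are
independent of the data.
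\end{abstract}

\section{Introduction}

Let $z(0),\dots,z(N-1)$ be an i.i.d.\ sample from a distribution $\nu$, and let
$R_z:\R^d\to\R$ be the risk at the data point $z$. SGDo passes through the sample
once per epoch:
\begin{equation}\label{eq:sgdo}
\chi_{n+1}=\chi_n-\eta_n\nabla R_{z(\pi^{\floor{n/N}}(n\bmod N))}(\chi_n),
\qquad \eta_n=hu_{nh},\qquad u_t=\frac1{(1+ct)^\beta}.
\end{equation}
Here $h,c>0$ and $\beta\in(0,1]$. The \emph{shuffling scheme} $(\pi^j)_{j\in\N_0}$ is
a sequence of permutations of $\{0,\dots,N-1\}$, possibly random, but independent of
the sample.

\citet[Chapter 6]{PerkoA} proposes the stochastic modified equation (SME)
\begin{equation}\label{eq:yde}
dY_t=-u_t\nabla\cR(Y_t)\,dt+u_t\sigma\,d\hat W_t,\qquad Y_0\in\R^d,
\end{equation}
as a model for \eqref{eq:sgdo}; see also \citet{PerkoB}. Here $\cR$ is the objective,
$\sigma\in\R^{d\times d}$, and $\hat W$ is an epoched Brownian motion of period
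$T=Nh$. His main theorem assumes that $\beta<1$ and that $\cR$ is $\lambda$-strongly
convex, with an $L$-Lipschitz gradient and a H\"older continuous Hessian. It bounds
the distance from $Y_t$ to its limit by a multiple of
$(4.7L/\lambda+1.2)\,t^{-\beta}\sqrt{\log t}$. No lower bound is given, and the
consequences for \eqref{eq:sgdo} are heuristic.

We determine the best possible form of this theorem and prove its counterpart for
\eqref{eq:sgdo}. In both settings, the error divided by the learning rate is, to
leading order, the noise bridge of the current epoch minus a moving average of the
earlier bridges. Up to time $t$ the bridge has about $t$ opportunities to be large.
The average moves slowly and has only about $t^{1-\beta}$. The optimal constants
measure how well a shuffling scheme can align these two effects.

Sections \ref{sec:ebm} and \ref{sec:main} contain the setting and the results. In
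Section \ref{sec:noise} we compute the extremes of the leading-order term, and in
Section \ref{sec:cool} we show that the remainder is negligible. Section
\ref{sec:proof} combines the two.

\section{SMEs driven by epoched Brownian motions}\label{sec:ebm}

We write $|\cdot|$ for the Euclidean and the Frobenius norm and $\op{\cdot}$ for the
spectral norm. Scalars are identified with multiples of the identity matrix. The
following notions are due to \citet[Section 6.2]{PerkoA}.

\begin{defi}
Let $(B^j)_{j\in\N_0}$ be a jointly Gaussian family of standard $d$-dimensional
Brownian bridges on $[0,1]$, and let $V$ be an independent standard Gaussian vector.
Put $X_{j+s}=B^j_s$ for $s\in[0,1]$. Then
\[\hat W_t=\sqrt T\,X_{t/T}+tV/\sqrt T,\qquad t\ge0,\]
is an \emph{epoched Brownian motion} (EBM) of period $T$. We say that it is of
\emph{shuffling type} if there is a probability measure $\mu$ on $[0,1]^{\N_0}$
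whose coordinates $U^j$ are uniformly distributed, such that
\begin{equation}\label{eq:cov}
\E[B^i_s(B^j_t)\tp]=\E_\mu[b^i_sb^j_t]\,1_{d\times d},
\qquad b^j_s:=1_{\{U^j\le s\}}-s.
\end{equation}
\end{defi}

One may think of $U^j$ as the position of a typical data point in epoch $j$. Every
such $\mu$ defines an EBM, since the right-hand side of \eqref{eq:cov} is a Gram
kernel. These EBMs describe the large-sample limits of shuffling schemes
\citep[Chapter 7]{PerkoA}. The standard examples are:
\begin{enumerate}[(a)]
\item single shuffle: $B^0=B^1=\dots$;
\item random reshuffling: the $B^j$ are independent;
\item flip-flop random reshuffling: the $B^{2j}$ are independent and
$B^{2j+1}_s=-B^{2j}_{1-s}$.
\end{enumerate}

If $\cR\in\mathcal C^1$ is strongly convex, then $\nabla\cR$ is a bijection of $\R^d$,
and we define
\[Y_\infty:=(\nabla\cR)^{-1}(T^{-1}\sigma\hat W_T)=(\nabla\cR)^{-1}(\sigma V/\sqrt T).\]

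\noindent\textbf{Assumption (A1)} \emph{The function $\cR\in\mathcal C^1$ is
$\lambda$-strongly convex, and $\nabla\cR$ is almost surely differentiable at the
point $Y_\infty$. If $\beta=1$, then $c<\lambda$.}
\medskip

We put $\kappa=\nabla^2\cR(Y_\infty)$. This matrix is symmetric, its eigenvalues are
at least $\lambda$, and it is a function of $V$. The differentiability condition
holds for every twice differentiable $\cR$. It also holds if $\nabla\cR$ is only
locally Lipschitz and $\sigma$ is invertible. Indeed, the points where $\nabla\cR$ is
not differentiable then form a null set by Rademacher's theorem, their image under
$\nabla\cR$ is a null set, and $\sigma V$ has a density.

\section{Main results}\label{sec:main}

Under (A1), Equation \eqref{eq:yde} has a unique global solution (see Section
\ref{sec:ydecool}). We study
\[\cE:=\limsup_{t\to\infty}\frac{|Y_t-Y_\infty|}{u_t\sqrt{T\log t}}.\]

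\begin{theorem}\label{thm:main}
Let $\beta\in(0,1]$ and assume (A1). For every EBM we have, almost surely,
\begin{align}
\cE\le\Lambda_\beta(\kappa,\sigma)
&:=\max_{|v|=1}\left(\frac{|\sigma\tp v|}{\sqrt2}
+\sqrt{\frac{1-\beta}6}\int_0^\infty|\sigma\tp\kappa e^{-\kappa r}v|\,dr\right)
\label{eq:main1}\\
&\le\left(\frac1{\sqrt2}+\sqrt{\frac{1-\beta}6}\right)|\sigma|.\label{eq:main2}
\end{align}
There is an EBM, depending only on $d,\beta,c$ and $T$, for which
$\cE=\Lambda_\beta(\kappa,\sigma)$ almost surely, whatever $\cR$, $\sigma$ and $Y_0$
are. Inequality \eqref{eq:main2} is an equality if $\kappa$ is a multiple of the
identity and $\sigma$ has rank one.
\end{theorem}

For $\beta=1$ a restriction on $c$ is necessary. If $\cR(y)=\lambda|y|^2/2$, then the
difference of two solutions is proportional to $(1+ct)^{-\lambda/c}$. For $c>\lambda$
it follows that $\cE$ is finite for at most one initial value. Remark
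\ref{rem:border} covers $c=\lambda$ when the Hessian is H\"older continuous.

For drivers of shuffling type, the worst case does not depend on the objective at
all. If $\beta<2/3$, let $\theta\in(0,1)$ be the unique solution of
\begin{equation}\label{eq:theta}
\beta=\frac{2\theta(1+\theta)^2}{2\theta^3+3\theta^2+7}.
\end{equation}
Define
\[\gamma(\beta)=\begin{cases}
\sqrt{\dfrac{\theta}{3\beta}}\,\bigl(1+\theta(1-\beta)\bigr),&0<\beta<2/3,\\[3mm]
\dfrac1{\sqrt2}+\sqrt{\dfrac{1-\beta}6},&2/3\le\beta\le1.
\end{cases}\]
For $\beta<2/3$ the value $\gamma(\beta)$ is strictly smaller than the constant in
\eqref{eq:main2}, see Lemma \ref{lem:calc}. We have $\gamma(0+)=\sqrt{7/6}$.

\begin{theorem}\label{thm:shuffle}
Let $\beta\in(0,1]$ and assume (A1). For every EBM of shuffling type,
\[\cE\le\gamma(\beta)\op\sigma,\quad a.s.\]
There is a measure $\mu$, depending only on $\beta$, for which equality holds almost
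surely, whatever $\cR$, $\sigma$ and $Y_0$ are.
\end{theorem}

The schemes used in practice can be treated individually.

\begin{theorem}\label{thm:examples}
Let $\beta\in(0,1]$ and assume (A1). The following hold almost surely.
\begin{enumerate}[(a)]
\item For random reshuffling and flip-flop random reshuffling,
$\cE=\op\sigma/\sqrt2$.
\item For single shuffle, uniformly in $s\in[0,1]$,
\[\frac{Y_{(j+s)T}-Y_\infty}{\sqrt T\,u_{(j+s)T}}\to
\sigma\Bigl(B^0_s-\int_0^1B^0_r\,dr\Bigr),\qquad j\to\infty.\]
\item If there are only finitely many different bridges $B^j$, then
\[\limsup_{t\to\infty}\frac{|Y_t-Y_\infty|}{\sqrt T\,u_t}\le
2|\sigma|\max_j\sup_s|B^j_s|.\]
\end{enumerate}
\end{theorem}

We now turn to the algorithm \eqref{eq:sgdo}. We fix $T,c$ and $\chi_0$, put $h=T/N$
and let $N\to\infty$.

\medskip
\noindent\textbf{Assumption (A2)} \emph{We have $R_z\in\mathcal C^2$ and
$\op{\nabla^2R_z(y)}\le L$ for all $z$ and $y$. There is a point $y^*$ such that
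$z\mapsto\nabla R_z(y^*)$ is bounded and has mean zero under $\nu$, and
$\sup_z|\nabla^2R_z(y)-\nabla^2R_z(y^*)|\to0$ as $y\to y^*$. With probability tending
to one, $\hat\cR=\frac1N\sum_iR_{z(i)}$ is $\lambda$-strongly convex.}
\medskip

Let $\hat y$ be the minimizer of $\hat\cR$ on this event, and let $\Sigma$ be the
covariance matrix of $\nabla R_{z(0)}(y^*)$. The individual $R_z$ need not be convex.

\begin{theorem}\label{thm:sgdo}
Let $\beta\in(0,1)$ and assume (A2). Let $K=K_N$ be integers with
$K^{1-\beta}/\log N\to\infty$ and $(\log K)/N\to0$. For every choice of shuffling
schemes,
\[\max_{KN\le n<2KN}\frac{|\chi_n-\hat y|}{\eta_n\sqrt{N\log K}}
\le\gamma(\beta)\op\Sigma^{1/2}+\oP(1),\qquad N\to\infty.\]
There are shuffling schemes, depending only on $\beta,N$ and $K$, for which the
left-hand side converges in probability to $\gamma(\beta)\op\Sigma^{1/2}$.
\end{theorem}

The first condition on $K$ lets the algorithm forget its initial value. Some
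condition like the second is needed for equality: partial sums of $N$ bounded
gradients are $O(N)$, so they cannot grow like $\sqrt{N\log K}$ forever.

As an example, take linear regression with bounded data, positive definite feature
covariance $\kappa$, and independent residuals of variance $\sigma_\ep^2$. Then (A2)
holds, $\Sigma=\sigma_\ep^2\kappa$, and $\hat y$ is the least squares estimator. The
corresponding SME has $\sigma=\sqrt{h\Sigma}$. Theorems \ref{thm:shuffle} and
\ref{thm:sgdo} both give the worst-case excursion
\[\gamma(\beta)\,\sigma_\ep\sqrt{\lambda_{\max}(\kappa)}\;\eta\sqrt{N\log K}\]
around epoch $K$, where $\eta$ is the current learning rate. So the SME predicts the
constant of the algorithm exactly.

\paragraph{Comparison with existing results}
The closest result is \citet[Theorem 6.3.1]{PerkoA}, which reappears as the main
theorem of \citet{PerkoB}. We know of no later improvement. In our normalization it
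reads
\[\cE\le T^{-\beta}\,(4.7L/\lambda+1.2)\,|\sigma|.\]
The factor $T^{-\beta}$ has to be deleted. It appears because a bound proved in units
of epochs is evaluated at $t$ instead of $t/T$. Indeed, for $d=1$ and $\cR(y)=y^2/2$,
Theorem \ref{thm:examples}\,(a) contradicts the printed bound once
$T^\beta>5.9\sqrt2$. The remaining constant is at least $5.9$ and grows with the
condition number. The constant in \eqref{eq:main2} is below $1.12$ and cannot be
improved. In the same way, Theorem \ref{thm:examples}\,(c) removes the condition
number from \citet[Theorem 6.3.2]{PerkoA}.

For SGDo with fixed $N$ and quadratic $R_z$, \citet{GOP} bound the error at the end of
epoch $k$ by a multiple of $k^{-\beta}$, almost surely. Their constant is a maximum
over all permutations, and they too need a threshold condition when $\beta=1$.
Non-asymptotic upper and lower bounds for shuffling methods are given by \citet{AYS},
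\citet{MKR}, \citet{CLY}, \citet{Liu} and \citet{CZ}, among others. These works
determine orders of magnitude for prescribed or averaged iterates, and we do not
supersede them. Theorem \ref{thm:sgdo} concerns the largest excursion of all iterates,
allows any dependence between epochs, and identifies the leading constant.

Three ingredients of our proofs have precedents. Comparing the iterates with the
minimizer shifted by partial sums of gradients is an idea of \citet{MKR}. The
two-level maximum in our lower bounds is the mechanism of the generalized random
energy model of \citet{Derrida}. Generating permutations by sorting i.i.d.\ labels is
standard in the theory of permutons \citep[see][]{BL}.

\section{Properties of epoched noise}\label{sec:noise}

\subsection{Preliminaries}

We measure time in epochs and put
\[a_t=Tu_{tT},\qquad\tau_j=\sum_{i<j}a_i.\]
Then $a_j\asymp j^{-\beta}$. Moreover, $\tau_j\asymp j^{1-\beta}$ if $\beta<1$ and
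$\tau_j\asymp\log j$ if $\beta=1$.

In this section $\kappa$ is a deterministic, symmetric and positive definite matrix.
Given continuous paths $\Xi^j:[0,1]\to\R^d$ vanishing at $0$ and $1$, we write
$\Xi_{j+s}=\Xi^j_s$ and $m_j=\int_0^1\Xi^j_s\,ds$. We define the moving average
\begin{equation}\label{eq:A}
A_0=0,\qquad A_{j+1}=e^{-a_j\kappa}A_j+(1-e^{-a_j\kappa})m_j.
\end{equation}
Equivalently,
\[A_j=\sum_{i<j}\Omega_{ji}m_i,\qquad
\Omega_{ji}=\int_{\tau_j-\tau_{i+1}}^{\tau_j-\tau_i}\kappa e^{-\kappa r}\,dr.\]
If $|m_i|\le\ell$ for all $i\le j$, then
\begin{equation}\label{eq:Abound}
|A_j|\le C\ell,\qquad|A_{j+1}-A_j|\le Ca_j\ell.
\end{equation}
Here and below, $C$ denotes constants that do not depend on $j,K,N$ or on the mesh
parameter $M$ introduced in Lemma \ref{lem:osc}. All $O$- and $o$-terms are uniform in
the epochs and steps under consideration. We abbreviate $x=\sqrt{\log K}$ and study
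\[\cM_K:=\frac1x\max_{K\le j<2K}\,\sup_{s\in[0,1]}|\Xi^j_s-A_j|,\qquad K\to\infty,\]
for three kinds of noise.
\begin{enumerate}[(N1)]
\item $\Xi^j=\sigma B^j$ for an arbitrary EBM.
\item $\Xi^j=\sigma B^j$ for an EBM of shuffling type.
\item Let $g_0,\dots,g_{N-1}$ be i.i.d., bounded and centered, with a fixed law of
covariance $\sigma\sigma\tp$. Let $\bar g$ be their average and let $(\pi^j)$ be a
shuffling scheme independent of them. Put
\[\Xi^j_{k/N}=N^{-1/2}\sum_{l<k}(g_{\pi^j(l)}-\bar g),\qquad 0\le k\le N,\]
and interpolate linearly. Here $\beta<1$, $K=K_N\to\infty$ and $x^2=o(N)$.
\end{enumerate}

We use four classical inequalities. Let $\Theta_i$ be independent and centered, with
$|\Theta_i|\le c_i\le c_*$ and $\sum_i\E\Theta_i^2=\varsigma^2$.
\begin{itemize}
\item \emph{Hoeffding} (maximal form):
$\P(\max_k|\sum_{i\le k}\Theta_i|>t)\le2\exp(-t^2/(2\sum_ic_i^2))$.
\item \emph{Bernstein} \citep[Theorem 2.10]{BLM}:
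$\P(\sum_i\Theta_i>\varsigma\sqrt{2r}+c_*r/3)\le e^{-r}$.
\item \emph{Kolmogorov} \citep[Lemma 8.1]{LT}: for every $\ep>0$ there is a
$\delta>0$ such that
$\P(\sum_i\Theta_i>t)\ge\exp(-(1+\ep)t^2/(2\varsigma^2))$ whenever
$\varsigma/\delta\le t\le\delta\varsigma^2/c_*$.
\item \emph{Dvoretzky--Kiefer--Wolfowitz} \citep{Massart}: the empirical distribution
function $F_N$ of $N$ independent uniform variables on $[0,1]$ satisfies
$\P(\sup_s|F_N(s)-s|>t)\le2e^{-2Nt^2}$.
\end{itemize}

\begin{lem}\label{lem:osc}
Fix $M\in\N$. In each of the cases (N1)--(N3), outside an event of probability
$O(1/K)$, the following holds for all $j\le2K$. We have $\sup_s|\Xi^j_s|\le Cx$, and
the oscillation of $\Xi^j$ on each interval $[i/M,(i+1)/M]$ is at most $Cx/\sqrt M$.
\end{lem}

\begin{proof}
In case (N3), condition on the permutations. Each coordinate of $\Xi^j$ has the law of
$(S_s-sS_1)_s$. Here $S$ is either a multiple of a Brownian motion, or an interpolated
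random walk with $N$ independent centered steps of size $O(N^{-1/2})$. By the
reflection principle or Hoeffding's inequality, the oscillation of $S$ on a given
interval of length $1/M$ exceeds $Cx/\sqrt M$ with probability $O(K^{-2})$, if $C$ is
large and $N\ge M$. Use this for $M$ and for $1$, and take a union bound.
\end{proof}

The next lemma explains the constant $\gamma(\beta)$. For $\beta<2/3$ let $\theta$ be
given by \eqref{eq:theta}, and for $2/3\le\beta<1$ let
$\theta=(3(1-\beta))^{-1/2}\ge1$. Define odd functions on $[-1,1]$ by
\[\varphi(w)=(-1)\vee\frac w\theta\wedge1,\qquad
\psi(w)=\frac\theta{1+\theta}\,(w+\varphi(w)).\]
Note that $0\le\psi'\le1$ almost everywhere. With $w$ uniform on $[-1,1]$, put
\[P=\E\bigl(1+|w-\psi(w)|\bigr)^2,\qquad Q=\theta^{-2}\,\E\,\psi(w)^2.\]

\begin{lem}\label{lem:calc}
Let $\beta<1$. Then $\theta$ is well defined, $P-Q=\E(1-\varphi(w)^2)$, and
\begin{equation}\label{eq:dual}
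\sqrt2\,\gamma(\beta)=\sqrt P+\theta\sqrt{(1-\beta)Q}
=(1+\theta)\sqrt{(1-\beta)Q}+\sqrt{\beta(P-Q)}.
\end{equation}
If $\beta<2/3$, then $\gamma(\beta)<1/\sqrt2+\sqrt{(1-\beta)/6}$.
\end{lem}

\begin{proof}
Let $\theta>0$ be arbitrary for the moment. For $|w|\le\theta$ the integrands of $P$
and $Q$ are $1$ and $\varphi(w)^2$. For $|w|>\theta$ both equal
$(1+|w|)^2/(1+\theta)^2$. This gives the formula for $P-Q$ and shows that $P$ is
non-increasing in $\theta$. Integrating, we get $P=1$ and $Q=1/(3\theta^2)$ for
$\theta\ge1$, and
\[P=\frac{2\theta^3+3\theta^2+7}{3(1+\theta)^2},\qquad P-Q=\frac{2\theta}3
\qquad\text{for }\theta\le1.\]
So the right-hand side of \eqref{eq:theta} is $(P-Q)/P$, which increases strictly from
$0$ to $2/3$ on $[0,1]$. In both regimes our choice of $\theta$ means that
$Q=(1-\beta)P$. Hence both sums in \eqref{eq:dual} equal
$\sqrt P\,(1+\theta(1-\beta))$, and this is $\sqrt2\,\gamma(\beta)$.

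With $L^2$-norms, the last sum in \eqref{eq:dual} is
$\sqrt{1-\beta}\,\|w+\varphi\|+\sqrt\beta\,(1-\|\varphi\|^2)^{1/2}$. By the triangle
and Cauchy--Schwarz inequalities it is at most $\sqrt{(1-\beta)/3}+1$. The triangle
inequality is strict for $\theta<1$, because $\varphi$ is then not linear.
\end{proof}

\subsection{Upper bounds}

Let $\rho:[0,1]\to[0,1]$ be measurable. Define $A'$ by \eqref{eq:A} with
$m_j'=\int_0^1\rho(s)\Xi^j_s\,ds$ in place of $m_j$, and put $A''=A-A'$. The point of
this splitting is that $A'$ needs to be controlled at only about $K^{1-\beta}$ epochs.

\begin{lem}\label{lem:twoscale}
Let $|v|=1$, $p,q\ge0$ and $0\le\delta_K=o(1/x)$. Suppose that for large $K$, all
$j\in[K,2K)$, $s\in[0,1]$ and $r>0$,
\[\P\bigl(\innp v{\Xi^j_s-A_j''}>p\sqrt{2r}+\delta_Kr\bigr)\le e^{-r},\qquad
\P\bigl(-\innp v{A_j'}>q\sqrt{2r}+\delta_Kr\bigr)\le e^{-r}.\]
Then for every $\ep>0$ there is an $\alpha>0$ such that, outside an event of
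probability $O(K^{-\alpha})$,
\[\max_{K\le j<2K}\sup_s\,\innp v{\Xi^j_s-A_j}\le
\bigl(\sqrt2\,p+\sqrt{2(1-\beta)}\,q+\ep\bigr)x.\]
\end{lem}

\begin{proof}
Fix $M$ and work on the event of Lemma \ref{lem:osc}. Apply the first hypothesis with
$r=(1+1/M)x^2$ to the $K(M+1)$ pairs $(j,i/M)$. Outside an event of probability
$O(K^{-1/M})$ we obtain, for all $j$ and $s$,
\[\innp v{\Xi^j_s-A_j''}\le\bigl(p\sqrt{2(1+1/M)}+C/\sqrt M+o(1)\bigr)x.\]
Next, group the epochs $j\in[K,2K)$ according to the value of $\floor{M\tau_j}$. There
are at most $M\tau_{2K}+1=O(K^{1-\beta}\log K)$ groups. By \eqref{eq:Abound}, $A'$
varies by at most $Cx/M$ within a group. Apply the second hypothesis with
$r=(1-\beta+1/M)x^2$ to one epoch from each group. Outside an event of probability
$O(K^{-1/M}\log K)$ we obtain, for all $j$,
\[-\innp v{A_j'}\le\bigl(q\sqrt{2(1-\beta+1/M)}+C/M+o(1)\bigr)x.\]
Add the two estimates and choose $M$ large.
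\end{proof}

\begin{prop}\label{prop:upper}
Let $\Gamma=\Lambda_\beta(\kappa,\sigma)$ in case (N1), and
$\Gamma=\gamma(\beta)\op\sigma$ in cases (N2) and (N3). For every $\ep>0$ there is an
$\alpha>0$ with $\P(\cM_K>\Gamma+\ep)=O(K^{-\alpha})$.
\end{prop}

\begin{proof}
There is a finite set $D$ of unit vectors with
$|y|\le(1+\ep)\max_{v\in D}\innp vy$ for all $y$. So it suffices to verify the
hypotheses of Lemma \ref{lem:twoscale} for each $v$, with
$\sqrt2\,p+\sqrt{2(1-\beta)}\,q\le\Gamma$.

\emph{Case (N1).} Take $\rho=1$ and $\delta_K=0$, so that $A''=0$. All variables are
centered Gaussian. The standard deviation of $\innp v{\Xi^j_s}$ is at most
$p=|\sigma\tp v|/2$. The vector $\bar B^i=\int_0^1B^i_s\,ds$ has covariance
$\frac1{12}1_{d\times d}$. By Minkowski's inequality, the standard deviation of
$\innp v{A_j}=\sum_i\innp{\sigma\tp\Omega_{ji}v}{\bar B^i}$ is at most
\[q=\frac1{\sqrt{12}}\int_0^\infty|\sigma\tp\kappa e^{-\kappa r}v|\,dr.\]
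This proves the claim. It also settles (N2) for $\beta=1$, because
$\Lambda_1(\kappa,\sigma)=\op\sigma/\sqrt2$.

\emph{Cases (N2) and (N3), $\beta<1$.} In case (N3) we condition on the permutations.
We let $\mu$ be the law of $U^j=((\pi^j)^{-1}(I)+\upsilon)/N$, $j\in\N_0$, where $I$
and $\upsilon$ are independent and uniform on $\{0,\dots,N-1\}$ and $[0,1]$. Then
$\mu$ has uniform marginals and
\begin{equation}\label{eq:rep}
\Xi^j_s=N^{-1/2}\sum_i\E_\mu[b^j_s\mid I=i]\,g_i,
\end{equation}
since both sides agree at $s=k/N$ and are linear in between.

In both cases, consider $\mathcal L=\sum_j\int\innp{\Xi^j_s}{\varpi_j(ds)}$ for
finitely many $\R^d$-valued measures $\varpi_j$. We say that $\mathcal L$
\emph{corresponds to} the $\R^d$-valued function $f=\sum_j\int b^j_s\,\varpi_j(ds)$.
In case (N2), $\mathcal L$ is Gaussian with variance $\E_\mu|\sigma\tp f|^2$, by
\eqref{eq:cov}. In case (N3), $\mathcal L=N^{-1/2}\sum_i\innp{\E_\mu[f\mid I=i]}{g_i}$,
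and its variance is at most $\E_\mu|\sigma\tp f|^2$ by Jensen's inequality. Therefore
\begin{equation}\label{eq:tail}
\P\bigl(\mathcal L>\op\sigma\|f\|_{L^2(\mu)}\sqrt{2r}+\delta_Kr\bigr)\le e^{-r}
\qquad\text{if }|f|\le2.
\end{equation}
Here $\delta_K=0$ in case (N2), and $\delta_K=C/\sqrt N=o(1/x)$ in case (N3) by
Bernstein's inequality.

Take $\rho(s)=\psi'(2s-1)$ and write $w_j=2U^j-1$. Since $b^j_s$ is centered and
$\psi$ is odd,
\[\int_0^1b^j_s\,ds=-\tfrac12w_j,\qquad\int_0^1\rho(s)b^j_s\,ds=-\tfrac12\psi(w_j).\]
Let $(e_l)$ be an orthonormal eigenbasis of $\kappa$ and $v_l=\innp v{e_l}$. We have
$\Omega_{ji}e_l=\Omega^l_{ji}e_l$ with $\Omega^l_{ji}\ge0$ and
$\sum_i\Omega^l_{ji}\le1$. The variables $-\innp v{A_j'}$ and
$\innp v{\Xi^j_s-A_j''}$ correspond to $\sum_lv_lf_l'e_l$ and $\sum_lv_lf_l''e_l$,
where
\[f_l'=\frac12\sum_{i<j}\Omega^l_{ji}\,\psi(w_i),\qquad
f_l''=b^j_s+\frac12\sum_{i<j}\Omega^l_{ji}\,(w_i-\psi(w_i)).\]
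These functions are bounded by $2$. Minkowski's inequality gives
$\|f_l'\|_{L^2(\mu)}\le\theta\sqrt Q/2$. Since $f_l''$ is centered, adding a constant
can only increase its norm. Moreover, $|b^j_s+s-\frac12|=\frac12$. Hence
\[\|f_l''\|_{L^2(\mu)}\le\bigl\|f_l''+s-\tfrac12\bigr\|_{L^2(\mu)}
\le\frac12\Bigl\|1+\sum_{i<j}\Omega^l_{ji}\,|w_i-\psi(w_i)|\Bigr\|_{L^2(\mu)}
\le\frac{\sqrt P}2.\]
In the last step we wrote the function inside the norm as a convex combination of $1$
and the functions $1+|w_i-\psi(w_i)|$, and used $P\ge1$. As $\sum_lv_l^2=1$,
Inequality \eqref{eq:tail} allows us to take $p=\op\sigma\sqrt P/2$ and
$q=\op\sigma\,\theta\sqrt Q/2$. The first identity in \eqref{eq:dual} finishes the
proof.
\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
Let $\beta<1$.
\begin{enumerate}[(a)]
\item There is an EBM, depending only on $d,\beta,c,T$, such that
$\limsup_l\cM_{2^l}\ge\Lambda_\beta(\kappa,\sigma)$ almost surely, for each $\kappa$
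and $\sigma$.
\item There is a measure $\mu$, depending only on $\beta$, such that in case (N2) we
have $\limsup_l\cM_{2^l}\ge\gamma(\beta)\op\sigma$ almost surely, for each $\kappa$
and $\sigma$.
\item There are shuffling schemes, depending only on $\beta,N,K$, such that in case
(N3) we have $\cM_K\ge\gamma(\beta)\op\sigma-\oP(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\sigma\ne0$. All three constructions use the same layout. For large
$K$, put
\[n_1=\lceil K^\beta\log K\rceil,\qquad n_2=\lceil K^\beta/\log K\rceil,\qquad
n_0=\floor{K/(n_1+n_2)}.\]
Place $n_0$ consecutive blocks of epochs in $[K,2K)$. Block $k$ consists of a
\emph{long part} $I_k$ of $n_1$ epochs, followed by a \emph{short part} $J_k$ of $n_2$
epochs. Let $j_k=\min J_k$. We have
\[\log n_0\sim(1-\beta)x^2,\qquad\log n_2\sim\beta x^2,\qquad
\sum_{i\in I_k}a_i\to\infty,\qquad\sum_{j\in J_k}a_j\to0.\]
By Lemma \ref{lem:osc} and \eqref{eq:Abound}, the average forgets the past during
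$I_k$ and barely moves during $J_k$:
\begin{equation}\label{eq:block}
A_j=\sum_{i\in I_k}\Omega_{j_ki}\,m_i+\oP(x)\quad\text{for }j\in J_k,\qquad
\sum_{i\in I_k}\Omega_{j_ki}=1+o(1).
\end{equation}

Let $\xi_k$ and $\zeta_j$ be independent standard normal variables, indexed by the
blocks and by the epochs of the short parts. Let $k^*$ maximize $\xi_k$ over the $n_0$
blocks, and let $j^*$ maximize $\zeta_j$ over $J_{k^*}$. The maximum of $n$ independent
standard normal variables is $(1+\oP(1))\sqrt{2\log n}$, so
\begin{equation}\label{eq:grem}
\xi_{k^*}/x\to\sqrt{2(1-\beta)},\qquad\zeta_{j^*}/x\to\sqrt{2\beta}
\qquad\text{in probability.}
\end{equation}
In (a) and (b) we use this layout for every large $K=2^l$. It is then enough to prove
lower bounds in probability along a subsequence, because they hold almost surely along
a further subsequence.

(a) Fix a countable dense subset of the unit sphere. A \emph{pattern} consists of a
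point $\omega_*$ of this set and a step function $\omega$ on $[0,\infty)$ with values
in this set and finitely many jumps, all at rational points. There are countably many
patterns. Assign one to each $K=2^l$, so that each pattern occurs infinitely often.

Let $B$ be a Brownian bridge independent of all $\xi_k,\zeta_j$, and let
$\bar B=\int_0^1B_s\,ds$. For $i\in I_k$ and $j\in J_k$, put
$\omega_i=\omega(\tau_{j_k}-\tau_i)$ and
\begin{align*}
B^i_s&=B_s+6s(1-s)\Bigl(-\frac{\xi_k}{\sqrt{12}}-\innp{\omega_i}{\bar B}\Bigr)\omega_i,\\
B^j_s&=B_s+2\,(s\wedge(1-s))\Bigl(\frac{\sqrt{1-\beta}\,\xi_k+\sqrt\beta\,\zeta_j}2
-\innp{\omega_*}{B_{1/2}}\Bigr)\omega_*.
\end{align*}
Use $B$ itself in all other epochs. The functions $6s(1-s)\omega_i$ and
$2(s\wedge(1-s))\omega_*$ are the regression coefficients of $B_s$ on
$\innp{\omega_i}{\bar B}$ and $\innp{\omega_*}{B_{1/2}}$. So each formula replaces one
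Gaussian coordinate of $B$ by an independent copy, and we obtain a jointly Gaussian
family of Brownian bridges. By construction,
\[m_i=-\frac{\xi_k}{\sqrt{12}}\,\sigma\omega_i+\OP(1),\qquad
\Xi^j_{1/2}=\frac{\sqrt{1-\beta}\,\xi_k+\sqrt\beta\,\zeta_j}2\,\sigma\omega_*+\OP(1).\]
Fix a unit vector $v$ and a pattern, and let $K\to\infty$ along the values that use
this pattern. The mesh of $(\tau_i)$ tends to zero, so \eqref{eq:block} and
\eqref{eq:grem} give
\[\frac{\innp v{\Xi^{j^*}_{1/2}-A_{j^*}}}x\to
\frac{\innp{\sigma\tp v}{\omega_*}}{\sqrt2}
+\sqrt{\frac{1-\beta}6}\int_0^\infty\innp{\sigma\tp\kappa e^{-\kappa r}v}{\omega(r)}\,dr\]
in probability. Choose $v$ to be a maximizer in \eqref{eq:main1}. The supremum of the
right-hand side over all patterns is then $\Lambda_\beta(\kappa,\sigma)$.

(b) We describe $\mu$ through the variables $w_j=2U^j-1$. Let the $w^{(k)}$ be
independent and uniform on $[-1,1]$, one for each block. Put $w_i=w^{(k)}$ for
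$i\in I_k$. Given all $w^{(k)}$, choose independent signs $S_j\in\{-1,1\}$ with
conditional mean $\varphi(w^{(k)})$ for $j\in J_k$. Put $w_j=-S_j\upsilon_j$ with
independent uniform variables $\upsilon_j$ on $[0,1]$. Since $\varphi$ is odd, $S_j$ is
symmetric and $w_j$ is uniform on $[-1,1]$. In all other epochs, let $w_j$ be
independent and uniform.

The bridges in $I_k$ coincide. Call the common value of their $m_i$ simply $m^{(k)}$.
By \eqref{eq:block}, $A_j=m^{(k)}+\oP(x)$ for $j\in J_k$. Choose a unit vector $v$ with
$|\sigma\tp v|=\op\sigma$. Since $b^j_{1/2}=S_j/2$, the variable
$\innp v{\Xi^j_{1/2}-m^{(k)}}$ corresponds to $v/2$ times
\[S_j+w^{(k)}=\bigl(w^{(k)}+\varphi(w^{(k)})\bigr)+\bigl(S_j-\varphi(w^{(k)})\bigr).\]
As $k$ and $j$ vary, the bracketed functions are pairwise orthogonal in $L^2(\mu)$.
Their squared norms are $(1+\theta)^2Q$ and $P-Q$. By \eqref{eq:cov}, the family
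$\innp v{\Xi^j_{1/2}-m^{(k)}}$, $j\in J_k$, therefore has the same law as
\[\frac{\op\sigma}2\Bigl((1+\theta)\sqrt Q\,\xi_k+\sqrt{P-Q}\,\zeta_j\Bigr),
\qquad j\in J_k.\]
By \eqref{eq:grem} and the second identity in \eqref{eq:dual}, its maximum is at least
$(\gamma(\beta)\op\sigma-\oP(1))x$.

(c) Take the measure from (b), built for the single window $[K,2K)$. Give each data
index $i$ an independent copy $(U^j_i,w^{(k)}_i,S_{j,i})_{j,k}$ of its variables, which
we call the labels. Let $\pi^j$ list the indices in order of increasing $U^j_i$. The
permutations in $I_k$ coincide, so again $A_j=m^{(k)}+\oP(x)$ for $j\in J_k$. Choose
$v$ as in (b).

Let $r^j_i=(\pi^j)^{-1}(i)$. The Dvoretzky--Kiefer--Wolfowitz inequality and a union
bound give
\[\Delta:=\max_{j<2K}\max_i|r^j_i/N-U^j_i|=\OP(x/\sqrt N)=\oP(1).\]
By \eqref{eq:rep}, the coefficient of $g_i/\sqrt N$ in $m_j$ is
$\frac12-(r^j_i+\frac12)/N$. In $m^{(k)}$ it thus equals
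$-w^{(k)}_i/2+O(\Delta+1/N)$. The coefficient of $g_i/\sqrt N$ in $\Xi^j_{1/2}$ is
$S_{j,i}/2$, except for the at most $2N\Delta+3$ indices with
$|r^j_i/N-\frac12|\le\Delta+1/N$. The errors in these coefficients depend only on the
labels, and their mean square over $i$ is $\oP(1)$. Hoeffding's inequality,
conditionally on the labels, and a union bound over $j$ yield
\[\innp v{\Xi^j_{1/2}-m^{(k)}}=\xi_k'+\zeta_j'+\oP(x),\qquad j\in J_k,\]
where
\[\xi_k'=\frac1{2\sqrt N}\sum_i\bigl(w^{(k)}_i+\varphi(w^{(k)}_i)\bigr)\innp v{g_i},
\qquad
\zeta_j'=\frac1{2\sqrt N}\sum_i\bigl(S_{j,i}-\varphi(w^{(k)}_i)\bigr)\innp v{g_i}.\]
Given the $g_i$, the $\xi_k'$ are i.i.d., with variance
$(1+\theta)^2Q\op\sigma^2/4+\oP(1)$. Given the $g_i$ and all $w^{(k)}_i$, the
$\zeta'_j$ with $j\in J_k$ are i.i.d., with variance
\[\frac1{4N}\sum_i\bigl(1-\varphi(w^{(k)}_i)^2\bigr)\innp v{g_i}^2
=\frac{(P-Q)\op\sigma^2}4+\oP(1).\]
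This holds uniformly in $k$ by Hoeffding's inequality, as $\log n_0=o(N)$.

In both conditional settings we have sums of independent centered terms of size
$O(N^{-1/2})$, whose variance $\varsigma^2$ stays away from zero. Let $n\to\infty$ with
$\log n=o(N)$. By Kolmogorov's inequality, such a sum exceeds
$(1-\ep)\varsigma\sqrt{2\log n}$ with probability at least $n^{-(1-\ep)}$. So with
probability tending to one, one of $n$ independent copies does. Apply this first to
the $\xi'_k$ with $n=n_0$, and then to the $\zeta'_j$ in the maximizing block with
$n=n_2$. We conclude with \eqref{eq:dual}, as in (b).
\end{proof}

\section{Cooling down under epoched noise}\label{sec:cool}

\subsection{Preliminaries}

We will reduce both \eqref{eq:sgdo} and \eqref{eq:yde} to the following recursion.

\begin{lem}\label{lem:rec}
Let $\kappa$ be symmetric and positive definite, with smallest eigenvalue $\lambda'$,
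and let $A$ be given by \eqref{eq:A}. Let $j_0\le j_1$ and $a_{j_0}\op\kappa\le1$.
Suppose that $|m_j|\le\ell$ for $j\le j_1$, that $|Z_{j_0}|\le\ell$, and that
\[|Z_{j+1}-Z_j+a_j\kappa(Z_j+m_j)|\le\ep a_j\ell,\qquad j_0\le j<j_1.\]
Then $|Z_j+A_j|\le C\ell\,(\ep+a_{j_0}+e^{-\lambda'(\tau_j-\tau_{j_0})})$ for
$j_0\le j\le j_1$.
\end{lem}

\begin{proof}
By \eqref{eq:A} and \eqref{eq:Abound},
$A_{j+1}-A_j=a_j\kappa(m_j-A_j)+O(a_j^2\ell)$. Hence $D_j=Z_j+A_j$ satisfies
\[|D_{j+1}|\le(1-\lambda'a_j)|D_j|+Ca_j\ell\,(\ep+a_{j_0}),\qquad|D_{j_0}|\le C\ell.\]
Iterating gives the claim.
\end{proof}

\subsection{The Young differential equation}\label{sec:ydecool}

Assume (A1). Put $\Xi=\sigma X$ and
\[E_t=\frac{Y_{tT}-Y_\infty}{\sqrt T\,u_{tT}},\qquad Z=E-\Xi,\qquad
F(y)=\sqrt T\bigl(\nabla\cR(Y_\infty+y/\sqrt T)-\nabla\cR(Y_\infty)\bigr).\]
Then $F(0)=0$, the derivative of $F$ at $0$ is $\kappa$, and
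$\innp{F(y)-F(y')}{y-y'}\ge\lambda|y-y'|^2$. Equation \eqref{eq:yde} becomes
$d(a_tE_t)=-a_tF(a_tE_t)\,dt+a_t\,d\Xi_t$. Since $a$ is smooth, we may integrate by
parts and obtain the equivalent ordinary differential equation
\begin{equation}\label{eq:Z}
\dot Z_t=-F(a_t(Z_t+\Xi_t))+a_tc_t(Z_t+\Xi_t),\qquad
c_t:=-\frac{\dot a_t}{a_t^2}=\beta c\,(1+cTt)^{\beta-1}.
\end{equation}
Its right-hand side is continuous, so local solutions exist. They are unique by the
monotonicity of $F$ and Gr\"onwall's inequality. Monotonicity also gives
$\innp Z{F(aZ+a\Xi)-F(a\Xi)}\ge\lambda a|Z|^2$. Therefore, for almost all $t$,
\begin{equation}\label{eq:apriori}
\frac d{dt}|Z_t|\le-a_t(\lambda-c_t)|Z_t|+|F(a_t\Xi_t)|+a_tc_t|\Xi_t|.
\end{equation}
In particular, the solution is global. The limit $c_\infty=\lim_tc_t$ is $0$ if
$\beta<1$ and $c$ if $\beta=1$. In both cases $c_\infty<\lambda$, so
$\tilde\kappa:=\kappa-c_\infty$ is positive definite.

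\begin{prop}\label{prop:yde}
Let $\ell(t)=1$ or $\ell(t)=\sqrt{\log t}$, and define $A$ by \eqref{eq:A} with the
matrix $\tilde\kappa$. Almost surely on the event that $\Xi_t=O(\ell(t))$, we have
\[E_t=\Xi_t-A_{\floor t}+o(\ell(t)),\qquad t\to\infty.\]
\end{prop}

\begin{proof}
We argue pathwise. Since $a_t\Xi_t\to0$ and $F$ is differentiable at $0$, we have
$F(a_t\Xi_t)=O(a_t\ell(t))$. For large $t$, \eqref{eq:apriori} gives
\[\frac d{dt}|Z_t|\le-a_t\Bigl(\frac{\lambda-c_\infty}2|Z_t|-C\ell(t)\Bigr).\]
As $\ell$ is non-decreasing, it follows that $Z_t=O(\ell(t))$. Hence $a_tE_t\to0$, and
linearizing $F$ in \eqref{eq:Z} yields
\[\dot Z_t=-a_t\tilde\kappa(Z_t+\Xi_t)+o(a_t\ell(t)).\]
On $[j,j+1]$ we have $a_t=a_j(1+o(1))$ and $Z_t=Z_j+O(a_j\ell(j))$. Integrating over
this interval gives
\[Z_{j+1}-Z_j=-a_j\tilde\kappa(Z_j+m_j)+o(a_j\ell(j)).\]
Apply Lemma \ref{lem:rec} with $j_1=j$, $j_0=\lceil\sqrt j\,\rceil$ and the bound
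$C\ell(j)$. Since $\tau_j-\tau_{j_0}\to\infty$, also for $\beta=1$, we obtain
$Z_j=-A_j+o(\ell(j))$.
\end{proof}

\begin{rem}\label{rem:border}
Let $\beta=1$ and $c=\lambda$, and suppose that $\nabla^2\cR$ is $\alpha$-H\"older
continuous. Take $\ell(t)=\sqrt{\log t}$. Now \eqref{eq:apriori} gives
$Z_t=O((\log t)^{3/2})$, so that
$\dot Z_t=-a_t\tilde\kappa(Z_t+\Xi_t)+O(t^{-1-\alpha/2})$. The component of $Z$ in the
kernel of $\tilde\kappa$ converges, and $A$ has no such component. On the orthogonal
complement of the kernel, the proof above applies. So Proposition \ref{prop:yde}
remains true for this $\ell$. For $\beta=1$ our other arguments only need
$\tilde\kappa$ to be positive semi-definite, so Theorems \ref{thm:main},
\ref{thm:shuffle} and \ref{thm:examples}\,(a) extend to this case. We do not treat
$c=\lambda$ without the H\"older condition.
\end{rem}

\subsection{SGD without replacement}

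We work in the setting of Theorem \ref{thm:sgdo}. Put
$\kappa=\E\nabla^2R_{z(0)}(y^*)$. By (A2) and the law of large numbers, its eigenvalues
are at least $\lambda$. Let $\Xi$ be the noise (N3) for $g_i=-\nabla R_{z(i)}(y^*)$ and
$\sigma=\Sigma^{1/2}$. We index the steps by $t=n/N$, so that $\eta_n=a_t/N$. We write
$R_t$ for the risk used in step $n$, and
\[E_t=\frac{\chi_n-\hat y}{\eta_n\sqrt N}=\frac{\sqrt N\,(\chi_{Nt}-\hat y)}{a_t}.\]

\begin{prop}\label{prop:sgdo}
We have $\max_{K\le t<2K}|E_t-\Xi_t+A_{\floor t}|=\oP(x)$.
\end{prop}

\begin{proof}
We work on the event that $\hat\cR$ is $\lambda$-strongly convex. There
$|\hat y-y^*|\le|\bar g|/\lambda=\OP(N^{-1/2})$. Define
\[\hat\Xi_t=-N^{-1/2}\sum_{s<t}\nabla R_s(\hat y),\qquad Z=E-\hat\Xi,\qquad
G_t=\sqrt N\bigl(\nabla R_t(\chi_{Nt})-\nabla R_t(\hat y)\bigr).\]
Since $\nabla\hat\cR(\hat y)=0$, the process $\hat\Xi$ vanishes at the integers.
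Comparing the sums within one epoch, we get
\begin{equation}\label{eq:hat}
\sup_t|\hat\Xi_t-\Xi_t|\le\sqrt N\,(L|\hat y-y^*|+|\bar g|)=\OP(1).
\end{equation}
By Lemma \ref{lem:osc}, $\ell:=\sup_{t\le2K}|\hat\Xi_t|=\OP(x)$. Moreover,
$G_t=a_tH_tE_t$, where $H_t$ is the average of $\nabla^2R_t$ over the segment from
$\hat y$ to $\chi_{Nt}$.

\emph{Step 1: one epoch.} With $t^+=t+1/N$, Equation \eqref{eq:sgdo} reads
\[Z_{t^+}=Z_t-\frac{G_t}N+\Bigl(\frac{a_t}{a_{t^+}}-1\Bigr)
\Bigl(Z_t+\hat\Xi_{t^+}-\frac{G_t}N\Bigr).\]
Let $j\le t<j+1\le2K$. Then $0\le a_t/a_{t^+}-1\le C/(N(j+1))$ and
$|G_t|\le La_j(|Z_t|+\ell)$. Also $1/(j+1)\le Ca_j$. The discrete Gr\"onwall
inequality gives
\begin{equation}\label{eq:within}
|Z_t-Z_j|\le Ca_j(|Z_j|+\ell),\qquad j\le t\le j+1.
\end{equation}
Summing over the $N$ steps of epoch $j$, we obtain
\begin{equation}\label{eq:epoch}
Z_{j+1}=Z_j-\frac1N\sum_tG_t+O\Bigl(\frac{|Z_j|+\ell}{j+1}\Bigr).
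\end{equation}

\emph{Step 2: an a priori bound.} By \eqref{eq:within} and $a_j-a_t\le Ca_j^2$,
\[\sqrt N\,|\chi_{Nt}-\chi_{Nj}|=|a_tE_t-a_jZ_j|\le C(a_j^2|Z_j|+a_j\ell).\]
Every data point occurs once in the epoch, so
\[\frac1N\sum_tG_t=\sqrt N\,\nabla\hat\cR(\chi_{Nj})+O(a_j^2|Z_j|+a_j\ell).\]
The first term equals $a_j\hat H_jZ_j$ for a symmetric matrix $\hat H_j$ with spectrum
in $[\lambda,L]$. As $\beta<1$, we have $1/j=o(a_j)$. Thus \eqref{eq:epoch} gives
\[|Z_{j+1}|\le(1-\lambda a_j/2)|Z_j|+Ca_j\ell\]
for all $j$ beyond some index that does not depend on $N$. Using \eqref{eq:within} for
the earlier epochs, we get $|Z_j|\le C|Z_0|e^{-\lambda\tau_j/2}+C\ell$. Now
$Z_0=\OP(\sqrt N)$ and $\tau_{\floor{K/2}}/\log N\to\infty$. Hence
\begin{equation}\label{eq:Zbound}
\max_{K/2\le t\le2K}|Z_t|=\OP(x).
\end{equation}

\emph{Step 3: linearization.} Let $K/2\le j<2K$. By \eqref{eq:Zbound},
$\chi_{Nt}-y^*=\oP(1)$ throughout epoch $j$. So (A2) gives $H_t=H_t^*+\oP(1)$, where
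$H_t^*=\nabla^2R_t(y^*)$. Together with \eqref{eq:hat} and \eqref{eq:within}, this
yields
\[G_t=a_jH_t^*(Z_j+\Xi_t)+\oP(a_jx).\]
Fix $M$ and cut each epoch into $M$ intervals of length $1/M$. Given the permutations,
the matrices $H_t^*-\kappa$ within one epoch are independent, bounded and centered. By
Hoeffding's inequality and a union bound, $\frac1N\sum(H_t^*-\kappa)=\OP(x/\sqrt N)$
for the sum over any one of these intervals. This is $\oP(1)$. Replace $\Xi$ on each
interval by its value at the left endpoint. Lemma \ref{lem:osc} then gives
\[\Bigl|\frac1N\sum_t(H_t^*-\kappa)(Z_j+\Xi_t)\Bigr|\le\frac{Cx}{\sqrt M}+\oP(x).\]
Since $M$ is arbitrary, the left-hand side is $\oP(x)$. Further,
$\frac1N\sum_t\Xi_t=m_j$, because $\Xi^j$ is piecewise linear and vanishes at both
ends. Inserting all this into \eqref{eq:epoch}, we arrive at
\[Z_{j+1}-Z_j=-a_j\kappa(Z_j+m_j)+\oP(a_jx).\]
Lemma \ref{lem:rec} with $j_0=\lceil K/2\rceil$ and $j_1=2K$ shows that
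$Z_j=-A_j+\oP(x)$ for $K\le j<2K$. The claim follows from \eqref{eq:hat} and
\eqref{eq:within}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

For Equation \eqref{eq:yde} we condition on $V$. This makes $\tilde\kappa$
deterministic and does not change the law of the bridges, so Section \ref{sec:noise}
applies with the matrix $\tilde\kappa$. Lemma \ref{lem:osc} along $K=2^l$ and the
Borel--Cantelli lemma show that $\Xi_t=O(\sqrt{\log t})$ almost surely. By Proposition
\ref{prop:yde},
\begin{equation}\label{eq:EM}
\cE=\limsup_{t\to\infty}\frac{|\Xi_t-A_{\floor t}|}{\sqrt{\log t}}
=\limsup_{l\to\infty}\cM_{2^l},\quad a.s.
\end{equation}
We also note the following estimate. Let $\kappa$ be any symmetric positive definite
matrix, with eigenvalues $\kappa_l$ and orthonormal eigenvectors $e_l$. For $|v|=1$,
\begin{equation}\label{eq:frob}
\int_0^\infty|\sigma\tp\kappa e^{-\kappa r}v|\,dr
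\le\sum_l|\innp v{e_l}|\,|\sigma\tp e_l|\int_0^\infty\kappa_le^{-\kappa_lr}\,dr
\le|\sigma|,
\end{equation}
by the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(a) We have $\sum_i\op{\Omega_{ji}}\le C$, and $\max_i\op{\Omega_{ji}}\to0$ as
$j\to\infty$. The pairs $(m_{2i},m_{2i+1})$ are independent and centered. Hence
\[\E|A_j|^2\le C\sum_i\op{\Omega_{ji}}^2\to0.\]
So Lemma \ref{lem:twoscale} applies with $\rho=1$, $p=\op\sigma/2$ and any $q>0$. A
finite net of directions, Borel--Cantelli and \eqref{eq:EM} give
$\cE\le\op\sigma/\sqrt2$. Since $A_j$ is Gaussian, Borel--Cantelli also gives
$A_j=o(\sqrt{\log j})$. Let $v$ be a unit vector with $|\sigma\tp v|=\op\sigma$. The
variables $\innp v{\Xi^{2j}_{1/2}}$ are independent centered Gaussians of variance
$\op\sigma^2/4$. Therefore
$\limsup_j\innp v{\Xi^{2j}_{1/2}}/\sqrt{\log j}=\op\sigma/\sqrt2$, which is the
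reverse inequality.

(b) Here $A_j=(1-e^{-\tilde\kappa\tau_j})m_0\to m_0$. Apply Proposition \ref{prop:yde}
with $\ell=1$.

(c) By \eqref{eq:frob}, $|A_j|\le|\sigma|\max_i|\int_0^1B^i_s\,ds|$. Apply Proposition
\ref{prop:yde} with $\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:shuffle}]
We have $\Lambda_\beta(\tilde\kappa,\sigma)=\Lambda_\beta(\kappa,\sigma)$. Indeed,
$\tilde\kappa=\kappa$ for $\beta<1$, and $\Lambda_1$ does not depend on its first
argument. The upper bounds follow from \eqref{eq:EM}, Proposition \ref{prop:upper} and
Borel--Cantelli. They are attained by the drivers of Proposition
\ref{prop:lower}\,(a) and (b) if $\beta<1$. If $\beta=1$, they are attained by random
reshuffling, by Theorem \ref{thm:examples}\,(a).

Inequality \eqref{eq:main2} follows from \eqref{eq:frob}. If $\kappa$ is a multiple of
the identity, then the integral in \eqref{eq:main1} equals $|\sigma\tp v|$. Its maximum
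$\op\sigma$ equals $|\sigma|$ when $\sigma$ has rank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sgdo}]
The path $\Xi^j$ is piecewise linear with $\Xi^j_1=\Xi^j_0$. So the supremum in the
definition of $\cM_K$ is attained at some $s\in\{0,1/N,\dots,(N-1)/N\}$. By Proposition
\ref{prop:sgdo},
\[\max_{KN\le n<2KN}\frac{|\chi_n-\hat y|}{\eta_n\sqrt{N\log K}}=\cM_K+\oP(1).\]
Since $\op\sigma=\op\Sigma^{1/2}$, Propositions \ref{prop:upper} and
\ref{prop:lower}\,(c) give the two claims.
\end{proof}

\end{document}
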